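# The Chen–Triggiani theorem in $L^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Triggiani proved that $\ddot u+B\dot u+\mathcal Au=0$ is governed by an analytic semigroup on Hilbert space when $B\simeq\mathcal A^\alpha$ as forms and $\frac12\le\alpha\le1$. Schnaubelt and Veraar asked for a Banach space version. For structural damping, $\alpha=\frac12$, we prove one in $L^q$, with maximal regularity and a bounded $H^\infty$-calculus, under generalized Gaussian bounds for the elastic operator and off-diagonal decay of $B$. Up to endpoints we determine the range of $q$, which does not depend on $B$. The theorem covers clamped plates with measurable stiffness and damping on every open subset of the plane, for all $1<q<\infty$. For every $q\neq2$, the corresponding statements for $\alpha>\frac12$ and for abstract $L^q$ spaces are false. We also obtain the sharp range of $q$ for random point forces.

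## 1. Introduction and results

Consider the damped elastic system
$$\ddot u+B\dot u+\mathcal Au=f. \tag{1.1}$$
Let $\mathcal A$ and $B$ be strictly positive and self-adjoint, with $\rho_1\mathcal A^\alpha\le B\le\rho_2\mathcal A^\alpha$ as forms and $\frac12\le\alpha\le1$. Chen and Triggiani [CT] showed that (1.1) is then governed by an analytic semigroup. The case $\alpha=\frac12$ had been conjectured by Chen and Russell.

Schnaubelt and Veraar [SV] treated random point forces in dimension $d\ge2$ by working in $L^q$ with $q<2$. They had to take $B=\rho\mathcal A^{1/2}$, and they asked for a Banach space version of the Chen–Triggiani theorem [SV, §§1, 4]. To my knowledge, the best previous results are the following.

- For $B=\rho\mathcal A^\alpha$, analyticity and maximal regularity in Banach spaces were obtained by Carvalho, Cholewa and Dlotko [CCD] and Chill and Srivastava [CS].
- Denk and Schnaubelt [DS] proved maximal regularity in $L^q$ for the clamped plate $\ddot u-\rho\Delta\dot u+\Delta^2u=f$, with constant $\rho$, on the half-space and on bounded $C^4$ domains.
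- Denk and Roodenburg [DR] treated the same equation on bounded $C^{1,\varepsilon}$ domains, in weighted Sobolev spaces.

These results use commutativity or localization to a half-space. We use neither. Unlike [DS, DR], we do not treat inhomogeneous boundary data or identify the domain of the generator with a Sobolev space.

### Hypotheses

Let $\Omega\subset\mathbb R^d$ be any open set and $L^q=L^q(\Omega)$. Functions are extended by zero, and $\|\cdot\|$ is the norm or operator norm of $L^2$. Let $\mathcal Q_\ell$ be the grid of cubes of side $\ell$. For $Q,Q'\in\mathcal Q_\ell$ put $D=D(Q,Q')=1+\operatorname{dist}(Q,Q')/\ell$.

Let $\mathcal A\ge0$ be self-adjoint and injective on $L^2$, and put $L=\mathcal A^{1/2}$. Fix $m,\kappa>0$ with $k=m\kappa\ge2$, and write
$$S_t=e^{-(tL)^\kappa},\qquad r=t^{1/m}.$$
Here $m$ is the order of $L$, so $m=2$ for plates and $m=1$ for waves. We assume that the generalized Gaussian estimate
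$$\|1_QS_t1_{Q'}\|_{2\to p}\le Cr^{d/p-d/2}\exp\big(-cD^{k/(k-1)}\big)\qquad(t>0,\ Q,Q'\in\mathcal Q_r)\tag{A$_p$}$$
holds for some $p>2$. Let $p_+\in(2,\infty]$ be the supremum of such $p$, and put $\mathcal I=(p_+',p_+)$.

The damping is a nonnegative symmetric form $b$ on $D(L)$, formally $b(u,v)=\langle Bu,v\rangle$. We assume:

- **(B1)** $b(u,u)\le C\|L^{1/2}u\|^2$.
- **(B2)** $\|u\|^2\le C\big(t\,b(u,u)+\|u-tLu\|^2\big)$ for all $t>0$.
- **(B3)** $|b(u,v)|\le C\operatorname{dist}(\operatorname{supp}u,\operatorname{supp}v)^{-d-m}\|u\|_1\|v\|_1$ if $u,v\in D(L)$ have disjoint compact supports in $\mathbb R^d$.

The Chen–Triggiani hypothesis $b(u,u)\simeq\|L^{1/2}u\|^2$ implies (B1) and (B2), since $x+(1-x)^2\ge\frac34$.

Condition (B3) holds for every local form. It also holds if $e^{-sB}$ has a kernel bounded by $Cs|x-y|^{-d-m}$, because $b(u,v)=-\lim_{s\downarrow0}s^{-1}\langle e^{-sB}u,v\rangle$ for disjoint supports. No $L^q$ property of $B$ is assumed.

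With $U=(Lu,\dot u)$, equation (1.1) becomes $\dot U+GU=(0,f)$ in $\mathcal X_q=L^q\times L^q$. On $\mathcal X_2$, the domain $D(G)$ consists of those $(w,v)\in L^2\times D(L)$ for which some $g\in L^2$ satisfies
$$\langle w,L\phi\rangle+b(v,\phi)=\langle g,\phi\rangle\qquad(\phi\in D(L)),$$
and $G(w,v)=(-Lv,g)$. For invertible $\mathcal A$, this substitution identifies $\mathcal X_q$ with the state space $D(\mathcal A_q^{1/2})\times L^q$ of [SV].

### Results

**Theorem A.** *Under these hypotheses, $G$ is sectorial on $\mathcal X_2$ of some angle $\omega<\pi/2$.*

*(a) For $q\in\mathcal I$, the semigroup $e^{-tG}$ extends to a bounded analytic $C_0$-semigroup $e^{-tG_q}$ on $\mathcal X_q$. For every angle greater than $\omega$, the operator $G_q$ is R-sectorial and has a bounded $H^\infty$-calculus.*

*(b) Conversely, if $1<q<\infty$ and $\sup_{t>0}\|e^{-tG}\|_{q\to q}<\infty$, then $p_+'\le q\le p_+$.*

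By [W], $G_q$ therefore has maximal $L^p$-regularity on $\mathbb R_+$ for $1<p<\infty$. By [NVW], it has stochastic maximal $L^p$-regularity if $q\ge2$ and $p>2$.

Call a matrix function *elliptic* if it is real, symmetric, bounded, measurable and uniformly positive definite. Let $L_a=-\operatorname{div}a\nabla$ with Dirichlet conditions.

**Corollary B.** *Let $a$ and $\rho$ be elliptic. The conclusion of Theorem A(a) holds for all $1<q<\infty$ in the following cases.*

1. *Clamped plate: $d\le3$, $\Omega$ is arbitrary, $\mathcal A$ is given by the form $\int a\nabla^2u\cdot\overline{\nabla^2v}$ on $H^2_0(\Omega)$, and $b(u,v)=\int\rho\nabla u\cdot\overline{\nabla v}$.*
2. *Clamped plate: $d$ is arbitrary, $\Omega$ is a bounded $C^4$ domain, $\mathcal A=\Delta^2$, and $b$ is as in 1.*
3. *Hinged plate: $d$ and $\Omega$ are arbitrary, $\mathcal A=L_a^2$ and $B=L_\rho$.*
4. *Wave equation: $d$ and $\Omega$ are arbitrary, $\mathcal A=L_a$ and $B=L_\rho^{1/2}$.*

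*For the operators in 1 on a bounded Lipschitz domain of any dimension, it holds when $|\frac1q-\frac12|<\frac2d$.*

Both the exponent $\alpha=\frac12$ and the geometric hypotheses matter.

**Theorem C.** *Let $q\in(1,\infty)\setminus\{2\}$.*

*(a) Let $\frac12<\alpha\le1$ and $\mathcal A=(-\Delta)^{1/\alpha}$ on $\mathbb R^2$. There is an elliptic $\rho$ such that, for $B=L_\rho\simeq\mathcal A^\alpha$, the semigroup $e^{-tG}$ does not extend to a $C_0$-semigroup on $\mathcal X_q$.*

*(b) There are strictly positive self-adjoint operators $L\simeq B$ on $\ell^2$ such that $e^{-tG}$ is unbounded on $\ell^q\times\ell^q$ for every $t>0$. They can be chosen so that, on every $\ell^p$, they have the same domain and all bounded functions of $L$ or of $B$ are bounded operators.*

Finally, let $x_0\in\Omega$, let $W$ be a real Brownian motion, and consider
$$dU+GU\,dt=(0,F(U))\,dt+(0,\delta_{x_0})\big(c_1(U)\,dt+c_2(U)\,dW\big).\tag{1.2}$$

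**Theorem D.** *In cases 1–4 of Corollary B, let $\Omega$ be bounded, and put $\theta_0=d/(mq')$.*

*(a) Let $\theta_0<\frac12$, and let $F:\mathcal X_q\to L^q$ and $c_1,c_2:\mathcal X_q\to\mathbb C$ be Lipschitz. For each $\mathcal F_0$-measurable initial value in $\mathcal X_q$, equation (1.2) has a mild solution with continuous paths in $\mathcal X_q$. It is unique in the class of [SV, Theorem 3.4].*

*(b) Let $\theta_0\ge\frac12$ and $d\ge m$. Suppose that $\mathcal A=(-\Delta)^m$ on test functions supported near $x_0$. Then (1.2) has no mild solution in $\mathcal X_q$ when $F=c_1=0$ and $c_2=1$.*

Thus the ranges $q<d/(d-1)$ for plates and $q<2d/(2d-1)$ for waves, found in [SV], persist for general damping and are sharp.

The idea behind Theorem A is that, at a fixed spectral parameter, structural damping has lower order than the elastic term, although it is not small. The normalized operator pencil is therefore the identity plus a smoothing, almost local operator. A Wiener lemma transfers its invertibility from $L^2$ to $L^q$, at all scales simultaneously.

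## 2. Off-diagonal estimates

For a family $X=(X_\lambda)$ of operators on $L^2$, let $\mathcal R_q(X)$ be the least constant in
$$\Big\|\Big(\sum_j|X_{\lambda_j}f_j|^2\Big)^{1/2}\Big\|_q\le\mathcal R_q(X)\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_q .$$
It is finite exactly when $X$ is R-bounded on $L^q$. It is submultiplicative, subadditive (also for integrals), and log-convex in $1/q$. Moreover, $\mathcal R_2(X)=\sup_\lambda\|X_\lambda\|$ and $\mathcal R_{q'}(X^*)=\mathcal R_q(X)$.

The first lemma is a variant of an argument of Blunck and Kunstmann [BK].

**Lemma 2.1.** *Let $2<q<p<\infty$ and $\delta>0$. Suppose that for each $\lambda$ there is $\ell=\ell_\lambda$ with*
$$\|1_QX_\lambda1_{Q'}\|_{2\to p}\le a\,\ell^{d/p-d/2}D^{-d-\delta}\qquad(Q,Q'\in\mathcal Q_\ell).\tag{2.1}$$
*Then $\mathcal R_q(X)\lesssim a$. Also, for $0<\eta<\min(\delta,1)$ and $\xi\in\mathbb R^d$,*
$$\|e^{i\xi\cdot x}X_\lambda e^{-i\xi\cdot x}-X_\lambda\|\lesssim a(\ell|\xi|)^\eta .$$

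*Proof.* Let $s=(p/2)'$ and $w\ge0$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Hölder's inequality on each cube, followed by Cauchy–Schwarz in $Q'$, gives
$$\int|X_\lambda f|^2w\lesssim a^2\sum_{Q,Q'}D^{-d-\delta}\|1_{Q'}f\|^2\Big(\frac1{|Q|}\int_Qw^s\Big)^{1/s}\lesssim a^2\int|f|^2(\mathcal Mw^s)^{1/s}.$$
The last step uses Jensen's inequality in the sum over $Q$. Since $(q/2)'>s$, the maximal theorem and duality in $L^{q/2}$ give the first claim.

By Hölder's inequality, $\|1_QX_\lambda1_{Q'}\|\le aD^{-d-\delta}$. The oscillation of $e^{i\xi\cdot x}$ on $Q\cup Q'$ is at most $C(\ell|\xi|D)^\eta$. Schur's test gives the second claim. ∎

In particular, $(S_t)_{t>0}$ is R-bounded on $L^q$ for $q\in\mathcal I$. Schur's test and the inclusion $\ell^2\subset\ell^p$ also give, for measurable sets $E,F$ and $2\le p<p_+$,
$$\|1_ES_t1_F\|_{2\to p}\lesssim r^{d/p-d/2}e^{-c\operatorname{dist}(E,F)/r}.\tag{2.2}$$

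Define $M_t$ by $\langle M_tf,g\rangle=t\,b(S_tf,S_tg)$. To use (B3) we need cutoffs inside $D(L)$. Multiplication by smooth functions need not preserve $D(L)$, so we construct them from the semigroup.

**Lemma 2.2.** *We have $\|1_QM_t1_{Q'}\|\lesssim D^{-d-m}$ for $Q,Q'\in\mathcal Q_r$. Consequently, $S_tM_t$ satisfies (2.1) with $\ell=r$ and $\delta=m$, for every $p\in(2,p_+)$.*

*Proof.* Put $\|u\|_{(t)}=\|u\|+t\|Lu\|$. By (B1),
$$t|b(u,v)|\lesssim\|u\|_{(t)}\|v\|_{(t)}.\tag{2.3}$$
Thus $\|M_t\|\lesssim1$, and we may assume that $\varrho=\operatorname{dist}(Q,Q')/(3r)\ge1$.

Let $f$ be a unit vector supported in $Q'$. Put $t_j=2^{-j/\kappa}t$, so that $S_{t_{j-1}}=S_{t_j}^2$ and $t_j^{1/m}=2^{-j/k}r$. Let $E_j$ be the closed neighbourhood of $Q'$ of radius $(1-2^{-j/(2k)})\varrho r$. Define
$$f_0=f,\qquad f_j=1_{E_j}S_{t_j}f_{j-1},\qquad h_j=1_{E_j^c}S_{t_j}f_{j-1}.$$
Then $\|f_j\|\le1$, and (2.2) gives $\|h_j\|\lesssim\exp(-c\varrho2^{j/(2k)})$. By induction,
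$$S_tf=S_{t_n}f_n+\sum_{j=1}^nS_{t_j}h_j.$$
Since $t\|LS_{t_j}\|\lesssim2^{j/\kappa}$, the series $u_2=\sum_jS_{t_j}h_j$ converges in $D(L)$, with $\|u_2\|_{(t)}\lesssim e^{-c\varrho}$.

The function $u_1=S_tf-u_2=\lim_nS_{t_n}f_n$ lies in $D(L)$, and $\|u_1\|_{(t)}\lesssim1$. By (2.2), it vanishes outside the $\varrho r$-neighbourhood of $Q'$. Using (A$_2$), we get
$$\|u_1\|_1\le\|S_tf\|_1+C(\varrho r)^{d/2}\|u_2\|\lesssim r^{d/2}.$$

For a unit vector $g$ supported in $Q$, split $S_tg=v_1+v_2$ in the same way. The supports of $u_1$ and $v_1$ are at distance at least $\varrho r$, so (B3) gives $t|b(u_1,v_1)|\lesssim\varrho^{-d-m}$. The other three terms are $O(e^{-c\varrho})$ by (2.3). This proves the first assertion, and composing with (A$_p$) proves the second. ∎

## 3. A Wiener lemma for R-bounded families

From now on, families are indexed by $\lambda$ in a subset of $\mathbb C\setminus\{0\}$, and
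$$t=1/|\lambda|,\qquad r=t^{1/m},\qquad\zeta=\lambda/|\lambda|.$$
Put $(\Theta_\xi X)_\lambda=e^{i\xi\cdot x/r}X_\lambda e^{-i\xi\cdot x/r}$ and $(S^\varepsilon)_\lambda=S_{\varepsilon t}$. The map $\Theta_\xi$ is multiplicative and preserves each $\mathcal R_q$.

Let $\mathfrak K$ consist of the families $X$ such that, for some $\eta>0$:

- **(K1)** $\mathcal R_q(X)<\infty$ for all $q\in\mathcal I$.
- **(K2)** $\mathcal R_2(\Theta_\xi X-X)\lesssim|\xi|^\eta$ for $\xi\in\mathbb R^d$.
- **(K3)** $\mathcal R_2((I-S^\varepsilon)X)+\mathcal R_2(X(I-S^\varepsilon))\lesssim\varepsilon^\eta$ for $0<\varepsilon\le1$.

This class is closed under sums, products, adjoints and multiplication by bounded scalar families.

**Proposition 3.1.** *If $X\in\mathfrak K$ and the operators $I+X_\lambda$ have uniformly bounded inverses on $L^2$, then $\mathcal R_q((I+X)^{-1})<\infty$ for all $q\in\mathcal I$.*

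The proof compares spectral radii by band approximation, a method from the theory of inverse-closed matrix algebras (see [GK] and its references).

*Proof.* By duality, we may assume $2<q<p<p_+$.

*Step 1: an interpolation inequality.* For $\eta>0$ put
$$[Z]_\eta=\sup_{\xi\ne0}|\xi|^{-\eta}\mathcal R_q(\Theta_\xi Z-Z)+\sup_{0<\varepsilon\le1}\varepsilon^{-\eta}\mathcal R_q((I-S^\varepsilon)Z).$$
With $\nu=(1+\frac1m)(\frac d2-\frac dp)$, we claim that
$$\mathcal R_q(Z)\lesssim\varepsilon^\eta[Z]_\eta+\varepsilon^{-\nu}\mathcal R_2(Z)\qquad(0<\varepsilon\le1).\tag{3.1}$$

Take a Schwartz function $\varphi$ with integral $1$ and Fourier transform supported in the unit ball. Put $Z'=\int\varphi(\xi)\Theta_{\varepsilon\xi}Z\,d\xi$. Then
$$\mathcal R_q(Z-Z')\lesssim\varepsilon^\eta[Z]_\eta,\qquad\mathcal R_2(Z')\lesssim\mathcal R_2(Z).$$
The Schwartz kernel of $Z'_\lambda$ is supported in $|x-y|\le\ell$, where $\ell=r/\varepsilon$. By (2.2), $S^\varepsilon Z'$ therefore satisfies (2.1) at scale $\ell$, with $\delta=1$ and $a\lesssim\varepsilon^{-\nu}\mathcal R_2(Z)$. Now (3.1) follows from Lemma 2.1 and
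$$Z=(I-S^\varepsilon)Z+S^\varepsilon(Z-Z')+S^\varepsilon Z'.$$

*Step 2: Neumann series.* Let $E\in\mathfrak K$ with $\mathcal R_2(E)\le\frac12$. Interpolation between $2$ and $p$ shows that $[E]_\eta<\infty$ for some $\eta>0$.

Let $\varrho=\lim_n\mathcal R_q(E^n)^{1/n}$ and $\varrho_1>\varrho$. The identity
$$\Theta_\xi E^n-E^n=\sum_{j=0}^{n-1}(\Theta_\xi E^j)(\Theta_\xi E-E)E^{n-1-j}$$
and the factorization $(I-S^\varepsilon)E^n=((I-S^\varepsilon)E)E^{n-1}$ give $[E^n]_\eta\lesssim n\varrho_1^n$.

Apply (3.1) to $E^n$ with $\varepsilon=\varepsilon_0^n$, where $\varepsilon_0^{-\nu}=\frac32$. Take $n$-th roots, let $n\to\infty$, and then let $\varrho_1\downarrow\varrho$. This gives $\varrho\le\max(\varepsilon_0^\eta\varrho,\frac34)$. Since $\varepsilon_0<1$, we have $\varrho\le\frac34$, and hence $\mathcal R_q((I-E)^{-1})<\infty$.

*Step 3: the general case.* Write $(I+X)(I+X^*)=I+X_1$. Then $X_1\in\mathfrak K$ is self-adjoint, and its spectra lie in a compact subinterval of $(-1,\infty)$ containing $0$. Choose a polynomial $\pi$ with $\pi(0)=1$ and $|1-(1+x)\pi(x)|\le\frac12$ on this interval.

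The family $E=I-(I+X_1)\pi(X_1)$ is a polynomial in $X_1$ without constant term, so Step 2 applies to it. Finally,
$$(I+X)^{-1}=(I+X^*)\pi(X_1)(I-E)^{-1}.\qquad∎$$

## 4. The normalized pencil

Define
$$R_t=(1+(tL)^\kappa)^{-1/\kappa},\qquad N_t=tLR_t,\qquad\langle K_tf,g\rangle=t\,b(R_tf,R_tg).$$
We often omit the index $t$. The operator $R$ is an isomorphism of $L^2$ onto $D(L)$. Both $R+N$ and $R^2+N^2$ are bounded above and below, uniformly in $t$. Also,
$$R_t=c_\kappa\int_0^\infty e^{-s^\kappa}S_{st}\,ds,\qquad c_\kappa=1/\Gamma(1+1/\kappa).\tag{4.1}$$

**Lemma 4.1.** *The families $R$, $I-N$ and $K$ belong to $\mathfrak K$.*

*Proof.* All three are self-adjoint, so in (K1) it suffices to consider $2<q<p_+$.

*Property (K3).* By (B1), $b(u,v)=\langle\mathsf bL^{1/2}u,L^{1/2}v\rangle$ for a bounded operator $\mathsf b$. Hence $K=(tL)^{1/2}R\,\mathsf b\,(tL)^{1/2}R$. With $\beta=\min(\kappa,\frac12)$, the operator $(tL)^\beta X$ is thus uniformly bounded for $X=R$, $I-N$ and $K$. Since $1-e^{-(\varepsilon x)^\kappa}\le(\varepsilon x)^\beta$, property (K3) follows.

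*The families $R$ and $I-N$.* For $R$, properties (K1) and (K2) follow from (4.1) and Lemma 2.1.

Put $J=(1+(tL)^\kappa)^{-1}$. Then
$$J^n=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}S_{s^{1/\kappa}t}\,ds,$$
so $\mathcal R_q(J^n)\lesssim1$ uniformly in $n$, and $J$ satisfies (K2). As $J$ is a contraction,
$$\mathcal R_2(\Theta_\xi J^n-J^n)\lesssim\min(1,n|\xi|^\eta).$$
Now $I-N=I-(I-J)^{1/\kappa}=\sum_{n\ge1}c_nJ^n$ with $|c_n|\lesssim n^{-1-1/\kappa}$. Summing gives (K1) and (K2), the latter with a smaller exponent.

*The family $K$.* By (4.1),
$$K=c_\kappa^2\int_0^\infty\!\!\int_0^\infty e^{-s^\kappa-s'^\kappa}K^{s,s'}\,ds\,ds',\qquad\langle K^{s,s'}f,g\rangle=t\,b(S_{s't}f,S_{st}g).$$
By (B1),
$$\mathcal R_2(K^{s,s'})\lesssim(ss')^{-1/2}.\tag{4.2}$$
Let $s_-$ and $s_+$ be the minimum and maximum of $s,s'$, and put $\tau=2^{-1/\kappa}s_-t$. The semigroup law gives
$$K^{s,s'}=\frac t\tau\,S_{s_1t}\,(S_\tau M_\tau)\,S_{s_2t},$$
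where $s_1,s_2\in[0,s_+]$ do not depend on $t$. Lemmas 2.1 and 2.2 yield, for all $q\in(2,p_+)$,
$$\mathcal R_q(K^{s,s'})\lesssim s_-^{-1},\qquad\mathcal R_2(\Theta_\xi K^{s,s'}-K^{s,s'})\lesssim s_-^{-1}(s_+^{1/m}|\xi|)^\eta.$$

Interpolate the first bound, taken at a larger exponent, with (4.2). Take a geometric mean of the second bound and (4.2). In both cases $s_-^{-1}$ is replaced by
$$s_-^{-1+\theta/2}s_+^{-\theta/2}$$
for some $\theta\in(0,1)$, and in the second case $\eta$ becomes $(1-\theta)\eta$. These bounds are integrable against $e^{-s^\kappa-s'^\kappa}ds\,ds'$. This proves (K1) and (K2). ∎

## 5. Proof of Theorem A

### 5.1. The resolvent on $L^2$

Put
$$T_\lambda=\zeta R^2+K+\bar\zeta N^2,\qquad Y=(R^2+N^2)^{-1}.$$
The equation $(\lambda+G)(w,v)=\lambda(f,g)$ means that
$$\lambda(w-f)=Lv,\qquad\lambda\langle v-g,\phi\rangle+\langle w,L\phi\rangle+b(v,\phi)=0\quad(\phi\in D(L)).\tag{5.1}$$
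Writing $v=Rh$ and testing against the range of $R$, we see that this is equivalent to
$$w=f+\bar\zeta Nh,\qquad v=Rh,\qquad T_\lambda h=\zeta Rg-Nf.\tag{5.2}$$

The map $(f,g)\mapsto\zeta Rg-Nf$ has the bounded right inverse $y\mapsto(-NYy,\bar\zeta RYy)$. Hence $\lambda+G$ is invertible exactly when $T_\lambda$ is, and then
$$\mathcal E_\lambda:=\lambda(\lambda+G)^{-1}=\begin{pmatrix}I-\bar\zeta NT_\lambda^{-1}N&NT_\lambda^{-1}R\\-RT_\lambda^{-1}N&\zeta RT_\lambda^{-1}R\end{pmatrix}.\tag{5.3}$$
Since $\|h\|\simeq\|Rh\|+\|Nh\|$, uniform bounds for $\mathcal E_\lambda$ and for $T_\lambda^{-1}$ are equivalent. As $T_\lambda^*=T_{\bar\lambda}$, we also have
$$\mathcal E_\lambda^*=\sigma\mathcal E_{\bar\lambda}\sigma,\qquad\sigma=\operatorname{diag}(1,-1).\tag{5.4}$$

Let $\operatorname{Re}\lambda\ge0$, $\|h\|=1$ and $\varepsilon=\|T_\lambda h\|\le1$. Taking the real part of $\langle T_\lambda h,h\rangle$ gives $\operatorname{Re}\zeta\lesssim\varepsilon$ and $\langle Kh,h\rangle\le\varepsilon$. In particular $\|Kh\|\lesssim\varepsilon^{1/2}$. From
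$$T_\lambda=\zeta(R+N)(R-N)+2(\operatorname{Re}\zeta)N^2+K$$
we obtain $\|(R-N)h\|\lesssim\varepsilon^{1/2}$. Condition (B2) with $u=Rh$ now gives $\|Rh\|\lesssim\varepsilon^{1/2}$. Therefore $1\lesssim\|(R+N)h\|\lesssim\varepsilon^{1/2}$.

Thus $T_\lambda$ and its adjoint are uniformly bounded below, and $\mathcal E_\lambda$ is uniformly bounded for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. So $G$ is sectorial of angle $\omega<\pi/2$. It is injective because $L$ is. By reflexivity, its domain and range are dense.

### 5.2. R-sectoriality

Let $\omega<\nu<\pi$ and $|\arg\lambda|\le\pi-\nu$. By Lemma 4.1,
$$\zeta T_\lambda-I=\zeta^2R^2+\zeta K+(I-N)^2-2(I-N)\in\mathfrak K.$$
Proposition 3.1 and (5.3) show that $(T_\lambda^{-1})$ and $(\mathcal E_\lambda)$ are R-bounded for every $q\in\mathcal I$.

The Cauchy integral for $e^{-zG}$ now defines a bounded analytic semigroup on $\mathcal X_q$. As $t,\lambda\downarrow0$, we have $e^{-tG}\to I$ and $\mathcal E_\lambda\to0$ strongly on $\mathcal X_2$. By Hölder's inequality and density, the same holds on $\mathcal X_q$. Hence the semigroup is strongly continuous, and $G_q$ is injective, has dense range, and is R-sectorial of angle at most $\omega$.

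### 5.3. The $H^\infty$-calculus

We compare $G$ with $L$, in the spirit of Kalton, Kunstmann and Weis [KKW].

Choose a real $\psi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\psi(2^jx)^2=1$ for $x>0$, and put $\psi_j=\psi(2^jL)$. By duality and the semigroup law, (A$_p$) gives generalized Gaussian $(p',p)$ estimates for $L^\kappa$.

Blunck's multiplier theorem [Bl, Theorem 1.1] states that, under these estimates, $F(L^\kappa)$ is bounded on $L^q$ for $p'<q<p$. The bound depends on $F$ only through finitely many of the numbers $\sup_x|x^nF^{(n)}(x)|$. The theorem applies to arbitrary open subsets of $\mathbb R^d$; see [Bl, §2]. With Khintchine's inequality it gives
$$\Big\|\Big(\sum_j|\psi_jf|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q\qquad(q\in\mathcal I).\tag{5.5}$$

The family $(\psi_j)$ is also R-bounded on $L^q$. Indeed, (5.5) extends to $\ell^2$-valued functions by the Marcinkiewicz–Zygmund theorem, and $\sum_i|\psi_{j_i}f_i|^2\le\sum_{i,j}|\psi_jf_i|^2$.

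Put $\mu(x)=\min(x,1/x)^{1/2}$. We claim that, on each sector of §5.2,
$$\|\psi_j(\mathcal E_\lambda-1_{\{t<2^j\}})\|+\|(\mathcal E_\lambda-1_{\{t<2^j\}})\psi_j\|\lesssim\mu(2^j/t).\tag{5.6}$$
By (5.4), it suffices to bound the first term. Let $s=2^j$ and $(w,v)=\mathcal E_\lambda(f,g)$, where $\|(f,g)\|\le1$. Then $\|w\|+\|v\|+t\|Lv\|\lesssim1$, so $|b(v,\phi)|\lesssim t^{-1/2}\|L^{1/2}\phi\|$. Let $h$ be a unit vector.

- If $s\le t$, then $\|\psi_jv\|\lesssim s/t$. Taking $\phi=L^{-1}\psi_jh$ in (5.1) gives $\|\psi_jw\|\lesssim(s/t)^{1/2}$.
- If $t<s$, the first equation in (5.1) gives $\|\psi_j(w-f)\|\lesssim t/s$. Taking $\phi=\psi_jh$ gives $\|\psi_j(v-g)\|\lesssim(t/s)^{1/2}$.

This proves (5.6).

Let $F$ be bounded and holomorphic on a sector of angle greater than $\omega$, with polynomial decay at $0$ and $\infty$. Let $\Gamma$ be the boundary of an intermediate sector. For $z\in\Gamma$ set
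$$Z_{j,n}(z)=\psi_j\big(\mathcal E_{-2^{-j}z}-1_{\{|z|>1\}}\big)\psi_{j+n}.$$
By (5.6), $\|Z_{j,n}(z)\|\lesssim\mu(|z|)$. Since $\psi_j\psi_{j+n}=0$ for $|n|\ge2$, (5.6) also gives $\|Z_{j,n}(z)\|\lesssim\mu(2^n|z|)+\mu(2^n)$. Using $\mu(|z|)\mu(2^n|z|)\le\mu(2^n)$, we conclude that
$$\|Z_{j,n}(z)\|^3\lesssim\mu(|z|)\mu(2^n).$$
Interpolation with the uniform R-bounds gives, for each $q\in\mathcal I$, some $\theta>0$ such that
$$\mathcal R_q\big((Z_{j,n}(z))_j\big)\lesssim\mu(|z|)^\theta\mu(2^n)^\theta.$$

The Cauchy formula for $F(G)$ yields
$$\psi_jF(G)\psi_{j+n}=c_j\psi_j\psi_{j+n}+\frac1{2\pi i}\int_\Gamma F(2^{-j}z)Z_{j,n}(z)\frac{dz}z,$$
where $c_j=\frac1{2\pi i}\int_{\Gamma\cap\{|z|>1\}}F(2^{-j}z)\frac{dz}z$. Deforming this contour to an arc of the unit circle shows that $|c_j|\le\|F\|_\infty$. Therefore
$$\mathcal R_q\big((\psi_jF(G)\psi_{j+n})_j\big)\lesssim2^{-\theta|n|/2}\|F\|_\infty.$$
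Insert $\sum_j\psi_j^2=I$ on both sides of $F(G)$, and use (5.5) for $q$ and $q'$. This gives
$$|\langle F(G)U,V\rangle|\le\sum_{n,j}\big|\langle(\psi_jF(G)\psi_{j+n})\psi_{j+n}U,\psi_jV\rangle\big|\lesssim\|F\|_\infty\|U\|_q\|V\|_{q'}.$$
Part (a) is proved.

### 5.4. The converse

By (5.4) we may assume $q>2$. The hypothesis of (b) gives $\sup_t\|\mathcal E_{1/t}\|_{q\to q}<\infty$.

Choose $2<p<\min(q,p_+)$ with $\beta=\frac dm(\frac12-\frac1p)<\frac12$. Factoring $\psi_j$ through $S_{2^j}$ shows that $\|\psi_j\|_{2\to p}\lesssim2^{-j\beta}$. By (5.6),
$$\|\mathcal E_{1/t}\|_{2\to p}\lesssim\sum_j2^{-j\beta}\min\big(1,(2^j/t)^{1/2}\big)\lesssim r^{d/p-d/2}.$$
Define $\gamma\in(0,1)$ and exponents $2=p_0<p_1<\cdots$ increasing to $q$ by
$$\tfrac1p-\tfrac1q=\gamma\big(\tfrac12-\tfrac1q\big),\qquad\tfrac1{p_j}-\tfrac1q=\gamma^j\big(\tfrac12-\tfrac1q\big).$$
Interpolation gives $\|\mathcal E_{1/t}\|_{p_j\to p_{j+1}}\lesssim r^{d/p_{j+1}-d/p_j}$.

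For $u\in D(L)$ we have $G(u,0)=(0,Lu)$, whatever the damping. Thus
$$(u,0)=\mathcal E_{1/t}(u,tLu).$$
Apply this to $u=(tL)^nS_tf$. Induction on $j$, for all $n\ge0$ at once, gives
$$\|(tL)^nS_t\|_{2\to p_j}\le C_{n,j}\,r^{d/p_j-d/2}.$$
Interpolating the case $n=0$ with (A$_2$) proves (A$_{\tilde p}$) for every $2\le\tilde p<q$. Hence $q\le p_+$. ∎

## 6. Proof of Corollary B

**Cases 3 and 4.** On any open set, $e^{-tL_a}$ has a continuous kernel with Gaussian upper bounds (Nash and Aronson; see [D1]). So $p_+=\infty$, with $(m,\kappa)=(2,1)$ in case 3 and $(m,\kappa)=(1,2)$ in case 4.

We have $L_\rho\simeq L_a$, and hence $L_\rho^{1/2}\simeq L_a^{1/2}$ by operator monotonicity. This gives (B1) and (B2). In case 3 the form $b$ is local. In case 4, subordination bounds the kernel of $e^{-sB}$ by $Cs|x-y|^{-d-1}$. So (B3) holds in both cases.

**Clamped plates: the range $\mathcal I$.** Here $m=\kappa=2$, $D(L)=H_0^2(\Omega)$ and $\|Lu\|\simeq\|\nabla^2u\|$. By Davies [D2] and scaling, (A$_2$) holds on every open set, and for $d\le3$ the heat kernel is continuous and has Gaussian bounds.

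The bound $\|\nabla^2S_t\|\lesssim t^{-1}$ and the Gagliardo–Nirenberg inequality on $\mathbb R^d$ give $\|S_t\|_{2\to p}\lesssim r^{d/p-d/2}$ for $0\le\frac12-\frac1p<\frac2d$. Interpolation with (A$_2$) gives (A$_p$) for all finite $p$ in this range.

In case 2, $-\mathcal A$ generates an analytic semigroup on each $L^p$, with domain in $W^{4,p}$ [DHP]. These semigroups are exponentially stable, since the resolvents are compact and consistent. Iterating the Gagliardo–Nirenberg inequality gives $\|S_t\|_{p\to\tilde p}\lesssim r^{d/\tilde p-d/p}$ for $1<p<\tilde p\le\infty$. So $p_+=\infty$.

**Clamped plates: the damping.** The form $b$ is local, so (B3) holds. The Heinz–Kato inequality, applied to extension by zero, gives $\|\nabla u\|\lesssim\|L^{1/2}u\|$. This is (B1).

On a bounded Lipschitz domain, $D(L^{1/2})=[L^2,H_0^2]_{1/2}=H_0^1$. Then $b(u,u)\simeq\|L^{1/2}u\|^2$, and (B2) follows.

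It remains to prove (B2) on arbitrary open sets when $d\le3$. By scaling, it suffices to show that
$$\|u\|\lesssim\|\nabla u\|+\|h\|,\qquad h=u-Lu,$$
with a constant depending only on $d$ and the ellipticity bounds. Note that $\|\nabla^2u\|\lesssim\|u\|+\|h\|$. Fix a large $\ell$ and consider the cubes $Q\in\mathcal Q_\ell$.

If $Q\subset\Omega$, let $\phi_Q\ge0$ be a fixed smooth bump, rescaled to $Q$ and normalized in $L^2$. Poincaré's inequality gives
$$\|u\|_{L^2(Q)}\lesssim\ell\|\nabla u\|_{L^2(Q)}+|\langle u,\phi_Q\rangle|.$$
Every finite combination $\phi$ of the $\phi_Q$ satisfies $\|L\phi\|\lesssim\ell^{-2}\|\phi\|$ and $\langle u,\phi\rangle=\langle u,L\phi\rangle+\langle h,\phi\rangle$. Hence
$$\Big(\sum_{Q\subset\Omega}|\langle u,\phi_Q\rangle|^2\Big)^{1/2}\lesssim\ell^{-2}\|u\|+\|h\|.$$

If $Q\not\subset\Omega$, the continuous function $u$ has a zero in $Q$. So $|u|\le2\|u-u_Q\|_{L^\infty(Q)}$ on $Q$, where $u_Q$ is the mean. The embedding $H^2(Q)\subset C(\overline Q)$ is compact, and the inequalities of Ehrling and Poincaré give
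$$\|u\|_{L^2(Q)}\le\ell^{-2}\|\nabla^2u\|_{L^2(Q)}+C_\ell\|\nabla u\|_{L^2(Q)}.$$

Summing squares over all cubes, we obtain
$$\|u\|\le C\ell^{-2}\|u\|+C_\ell(\|\nabla u\|+\|h\|).$$
For large $\ell$ the first term can be absorbed. ∎

These kernel and Sobolev bounds also show that, in cases 1–4,
$$\|S_t\|_{L^p\to C_b(\Omega)}\lesssim t^{-d/(mp)}\qquad(1<p<\infty).\tag{6.1}$$

## 7. Proof of Theorem C

Whenever $b\ge0$ is bounded on $D(L)$, the operator $G$ is accretive and (5.1)–(5.4) hold for $\lambda>0$. So $-G$ generates a contraction semigroup on $\mathcal X_2$, and by (5.4) we may assume $q>2$.

### Part (a)

Put $s=1/\alpha\in[1,2)$, so that $L=(-\Delta)^{s/2}$. Choose $0<\gamma<1-2/q$, with $\gamma<s-1$ if $s>1$.

We use Meyers' example [M]. Let $\rho_\gamma(x)$ have radial eigenvalue $1$ and angular eigenvalue $\gamma^2$, and put $B=L_{\rho_\gamma}$. The function $\Phi_\gamma(x)=|x|^{\gamma-1}x_1$ lies in $H^1_{\rm loc}$ and solves $B\Phi_\gamma=0$ weakly. Fix $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$.

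Suppose that $e^{-tG}$ extends to a $C_0$-semigroup on $\mathcal X_q$. The upper right entry of (5.3) then satisfies
$$\|\lambda L(\lambda^2+\lambda B+L^2)^{-1}\|_{q\to q}\le C\qquad\text{for large }\lambda>0.\tag{7.1}$$

*The case $s=1$.* We have $I+\lambda\rho_\gamma=(1+\lambda)\rho_{\gamma'}$, where $\gamma'\to\gamma$ as $\lambda\to\infty$. For $u=\chi\Phi_{\gamma'}$, the function $(\lambda^2+\lambda B+L^2)u$ is bounded and compactly supported. For large $\lambda$ we have $\nabla u\notin L^q$, and so $Lu\notin L^q$. This contradicts (7.1).

*The case $s>1$.* The coefficient $\rho_\gamma$ is dilation invariant. Dilating (7.1) by the factor $\lambda^{1/(2s-2)}$ gives, for all small $h=\lambda^{(s-2)/(2s-2)}$,
$$\|LP_h^{-1}\|_{q\to q}\le C/h,\qquad P_h=h^2+B+L^2.\tag{7.2}$$
Write $\Phi=\Phi_\gamma$, take $h=2^{-n}$, and define
$$u_h=(\chi(h\,\cdot)-\chi)\Phi,\qquad F=B(\chi\Phi),\qquad F_h=h^2u_h+h^{2-\gamma}F(h\,\cdot).$$
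These functions lie in $C_c^\infty(\mathbb R^2\setminus\{0\})$, and
$$P_hu_h=F_h-F+L^2u_h,\qquad\|F_h\|_q\lesssim h^{2-\gamma-2/q}.$$
With $\phi=(\chi(\cdot/2)-\chi)\Phi$ we have $u_h=\sum_{j=0}^{n-1}2^{j\gamma}\phi(2^{-j}\cdot)$. Hence $\|Lu_h\|\lesssim\sum_j2^{j(\gamma+1-s)}\lesssim1$.

Put $W_h=u_h-P_h^{-1}F_h$, so that $P_hW_h=L^2u_h-B(\chi\Phi)$. Testing this equation with $W_h$ gives $\|\nabla W_h\|\lesssim1$. On the other hand, (7.2) gives
$$\|L(u_h-W_h)\|_q\lesssim h^{1-\gamma-2/q}\to0.$$

Let $\widehat\varphi\in C_c^\infty(\mathbb R^2\setminus\{0\})$. Then $\langle u_h-W_h,\varphi\rangle\to0$. Since $u_h\to(1-\chi)\Phi$ as tempered distributions and $\chi\Phi\in H^1$, it follows that
$$|\langle\Phi,\varphi\rangle|\le C\|(-\Delta)^{-1/2}\varphi\|,$$
with $C$ independent of $\varphi$. Replacing $\varphi$ by $\ell^{-2}\varphi(\cdot/\ell)$ multiplies the left side by $\ell^\gamma$ and leaves the right side unchanged. So $\langle\Phi,\varphi\rangle=0$ for all such $\varphi$. This makes $\Phi$ a polynomial, a contradiction.

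### Part (b)

Colour the vertices of the 3-regular tree alternately with colours $1$ and $2$. For a function on the edges, let $P_i$ average over the three edges meeting at the endpoint of colour $i$. These projections are orthogonal on $\ell^2$ and contractive on every $\ell^p$.

Let $\varphi$ be the spherical function with eigenvalue $z$ for the nearest-neighbour average. Its values at distance $n$ from a root satisfy
$$\varphi_0=1,\qquad\varphi_1=z,\qquad2\varphi_{n+1}+\varphi_{n-1}=3z\varphi_n.$$
At $z=0$ both characteristic roots have modulus $2^{-1/2}<2^{-1/q}$. Hence $\varphi\in\ell^q$ for small $|z|$. Fix such a $z\ne0$ on the imaginary axis, and put $c=z^2<0$.

Let $f_i(e)$ be the value of $\varphi$ at the endpoint of $e$ of colour $i$. Then $f_i\in\ell^q\setminus\{0\}$, and
$$P_if_i=f_i,\qquad P_1f_2=zf_1,\qquad P_2f_1=zf_2.$$
Since $z^2\ne1$, the span of $f_1,f_2$ is two-dimensional. On this span the projections $\Pi_i=I-P_i$ have rank one, and $\operatorname{tr}\Pi_1\Pi_2=\operatorname{tr}P_1P_2=c$.

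Set
$$L_0=I+\Pi_1,\qquad B_0=\varepsilon\big(\Pi_2+\tfrac{|c|}2I\big).$$
In a basis of the span in which $\Pi_1=\operatorname{diag}(1,0)$, the first diagonal entry of $\Pi_2$ is $c$. Thus
$$\det(\lambda^2+\lambda B_0+L_0^2)=\big(\lambda^2+4+\tfrac12\varepsilon c\lambda\big)\big(\lambda^2+1+O(\varepsilon)\big)+O(\varepsilon^2).$$
This polynomial has a root $\lambda=2i-\varepsilon c/4+O(\varepsilon^2)$. Fix $\varepsilon>0$ so small that $\operatorname{Re}\lambda>0$.

Let $G_0$ be the operator matrix built from $L_0$ and $B_0$. If $v$ is a null vector of the pencil at $\lambda$, then $(\lambda^{-1}L_0v,v)$ is an eigenvector of $-G_0$ with eigenvalue $\lambda$. So $\|e^{-tG_0}\|_{q\to q}\ge e^{t\operatorname{Re}\lambda}$.

Finally, take $L=\bigoplus_{n\ge0}2^nL_0$ and $B=\bigoplus_{n\ge0}2^nB_0$. Each of $L_0$ and $B_0$ has two positive eigenvalues, with spectral projections bounded on all $\ell^p$. This gives the stated properties of $L$ and $B$. But $\|e^{-tG}\|_{q\to q}\ge\sup_ne^{2^nt\operatorname{Re}\lambda}=\infty$. ∎

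## 8. Proof of Theorem D

First suppose only that $\theta_0<1$. By (4.1) and (6.1), $\|R_t\|_{L^{q'}\to C_b}\lesssim t^{-\theta_0}$. Let $V=(w,v)\in D(G_{q'})$. Apply (5.2) to $V=\mathcal E_{1/t}(V+tG_{q'}V)$, using the bounds of §5.2. This gives
$$|v(x_0)|\lesssim t^{-\theta_0}\big(\|V\|_{q'}+t\|G_{q'}V\|_{q'}\big).$$
Point evaluation therefore extends to $(\mathcal X_{q'},D(G_{q'}))_{\theta_0,1}$, and hence to $D((1+G_{q'})^\theta)$ for $\theta_0<\theta<1$.

By (5.4), $G_q^*=\sigma G_{q'}\sigma$. The duality theorem for fractional power scales [Am, Theorem V.1.4.12] now shows that $(0,\delta_{x_0})$ belongs to the extrapolation space of order $-\theta$ of $G_q$.

**(a)** Choose $\theta\in(\theta_0,\frac12)$ and apply [SV, Theorem 3.4] with $a=0$ and $\theta_G=\theta_C=\theta$. For an analytic semigroup on a UMD space, that theorem gives existence, uniqueness and path continuity when the drift is Lipschitz and the diffusion is $L^2_\gamma$-Lipschitz, both with values in an extrapolation space of order $-\theta>-\frac12$.

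Analyticity is Corollary B. The diffusion is $L^2_\gamma$-Lipschitz because it factors through the scalars, as in [SV, §5]. This proves (a).

**(b)** Since $\Omega$ is bounded, it suffices to treat the critical exponent. So let $\theta_0=\frac12$, that is, $q'=2d/m\ge2$. Put $y(s)=e^{-sG_q}(0,\delta_{x_0})$.

If a mild solution exists, then $y$ is stochastically integrable on some interval $(0,T)$. Hence $(\int_0^T|y|^2ds)^{1/2}\in L^q$; see [SV, §2]. As $q\le2$, Minkowski's inequality gives $y\in L^2(0,T;\mathcal X_q)$. Since $y$ is bounded on $[T,\infty)$,
$$\Big\|\int_0^\infty e^{-s/t}y(s)\,ds\Big\|_q=o(t^{1/2})\qquad(t\downarrow0).$$
By duality, uniformly in $V\in\mathcal X_{q'}$,
$$|v(x_0)|\le o(t^{-1/2})\|V\|_{q'}\qquad\text{whenever }(w,v)=\mathcal E_{1/t}V.\tag{8.1}$$

Take $v=\chi((\cdot-x_0)/r)$, where $\chi$ is a test function with $\chi(0)=1$ and $t$ is small. Put
$$h=R^{-1}v=RY(v+t^2\mathcal Av),\qquad V=(-NYT_{1/t}h,\ RYT_{1/t}h).$$
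By (5.2), $v$ is the second component of $\mathcal E_{1/t}V$.

Since $R^2+N^2-I\in\mathfrak K$, Proposition 3.1 shows that $Y$ is uniformly bounded on $L^{q'}$. So are $R$, $N$ and $T_{1/t}$. Also $t^2\mathcal Av=r^{2m}(-\Delta)^mv$. Hence
$$\|V\|_{q'}\lesssim r^{d/q'}=t^{1/2}.$$
Now (8.1) gives $1=v(x_0)=o(1)$, a contradiction. ∎
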